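\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{stmaryrd}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fP}{\mathfrak{P}}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}

\title[On the cohomological triviality of formal groups]{On the cohomological triviality of\\ formal groups over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be the Galois group of a finite Galois extension $L/K$ of local fields,
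and let $\cF$ be a formal group over the integers of $K$.
In characteristic $0$, Ellerbrock and Nickel have determined when the points of
$\cF$ in the $n$-th power of the maximal ideal of $L$, where $n>1$, form a
cohomologically trivial $G$-module. We give a short proof of their theorem which
is valid in every characteristic. Their conditions are shown to be sufficient
by means of a single filtration, and necessary by means of two explicit
$1$-cocycles. The corresponding criteria for principal units and for fractional
ideals follow.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the Galois group of a finite Galois extension $L/K$ of local fields.
We write $G_i$ for its $i$-th ramification group, $g_i$ for the order of $G_i$,
and $\fP_L$ for the maximal ideal of the valuation ring of $L$.
Extending work of Ullom \cite{Ullom}, K\"ock \cite[\S 1]{Koeck} proved that the
$G$-module $\fP_L^n$ is cohomologically trivial precisely when
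\begin{equation} \label{eqn:condition}
	G_2 = 1 \quad \mbox{and} \quad n \equiv 1 \bmod g_1.
\end{equation}

Now let $F$ be a formal group law with coefficients in the valuation ring of $K$.
For $n \geq 1$ we may use $F$ in place of the ordinary addition on $\fP_L^n$ and
obtain a new $G$-module $F_L^n$. The main theorem of Ellerbrock and Nickel
\cite[Theorem 3.14]{EN} says that \eqref{eqn:condition} also characterizes the
cohomological triviality of $F_L^n$, provided that $n>1$ and that $K$ has
characteristic $0$. Their proof, which is the only one known to us, begins with
the multiplicative group. It reduces to cyclic extensions of prime degree by the
Hochschild--Serre spectral sequence, computes a Herbrand quotient by local class
field theory, and transfers the result to $F$ by the formal logarithm. Both
implications then depend on a study of the norm map of $F$, for which they use
the Herbrand functions $\phi$ and $\psi$, the results of \cite[Chapter V]{Serre}
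on norms of units, and a formula of Hazewinkel \cite{Hazewinkel}.

In \S \ref{sec:formal} we give a proof which needs none of these tools, does not
assume K\"ock's theorem, and works in any characteristic. It consists of two
observations. First, if $n>1$ satisfies \eqref{eqn:condition}, then $n > g_1$.
We can therefore filter $F_L^n$ in steps of length $g_1$ without the non-linear
terms of $F$ affecting the successive quotients, and the formula for the
different shows that these quotients have no cohomology. Second, if $1 \leq i<n$
and $H^1(G_i,F_L^n)$ vanishes, then $G_i$ fixes an element of valuation $n-i$,
so that $g_i$ divides $n-i$. The cases $i=1$ and $i=2$ already give
\eqref{eqn:condition}. In \S \ref{sec:apps} we deduce the criterion for
principal units \cite[Theorem 2.6]{EN}, including the case $n=1$, and the
criterion for ideals.

The two lemmas behind the first observation are not new, although we prove them
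in full. Lemma \ref{lem:limit} is the usual argument by successive approximation
(see \cite[Chapter XII, \S 3]{Serre}); Serre applies it to a filtration with free
quotients in \cite[Chapter VI, \S 1.4]{CF} in order to construct a
cohomologically trivial open subgroup of the units. Lemma \ref{lem:free} is a
consequence of K\"ock's theorem, and the direct proof given here is the one that
Johnston \cite[Proposition 5.1 and Theorem 5.2]{Johnston} uses for totally
ramified extensions, based on a criterion of Childs and Orzech \cite{CO}.
The cocycles behind the second observation are modelled on the classical cocycle
$\sigma \mapsto \sigma(\pi)/\pi$ of a uniformizer $\pi$.

\subsection*{Notation and conventions}
A local field is a complete discretely valued field with finite residue field.
For such a field $L$ we write $v_L$, $\cO_L$ and $\fP_L$ for the normalized
valuation, the valuation ring and its maximal ideal, and we put
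$U_L^n := 1 + \fP_L^n$ for $n \geq 1$. Throughout, $L/K$ is a finite Galois
extension of local fields of arbitrary characteristic with group $G$,
and $\pi$ is a uniformizer of $L$. The residue field of $K$ is called $\kappa$
and its characteristic $p$.

\section{Cohomology of formal groups} \label{sec:formal}

\subsection{Tate cohomology}
For $q \in \Z$, the symbol $H^q$ stands for Tate cohomology.
A $G$-module $M$ is \emph{cohomologically trivial} if $H^q(U,M)$ is zero in every
degree $q$ for every subgroup $U$ of $G$. We use three basic facts
\cite[Chapter IV, \S 6]{CF}. The group $H^q(G,M)$ is annihilated by $|G|$.
It vanishes if $M$ is induced, for instance if $M = \kappa[G]$. It also
vanishes if $H^q(U,M)=0$ for all Sylow subgroups $U$ of $G$, so that
cohomological triviality may be tested on the subgroups of prime power order.

\begin{lemma} \label{lem:limit}
	Let $M = M_0 \supseteq M_1 \supseteq \cdots$ be $G$-modules such that the
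	natural map $M \rightarrow \varprojlim_j M/M_j$ is bijective, and let
	$q \in \Z$. If $H^q(G,M_j/M_{j+1}) = 0$ for all $j \geq 0$, then
	$H^q(G,M) = 0$.
\end{lemma}

\begin{proof}
	We compute with the cochains $\Hom_G(X_{\bullet},-)$, where $X_{\bullet}$ is a
	complete resolution by finitely generated free $\Z[G]$-modules.
	A $q$-cocycle $c_j$ with values in $M_j$ is a coboundary modulo $M_{j+1}$.
	Since cochains can be lifted, we may write $c_j = \partial b_j + c_{j+1}$,
	where $b_j$ has values in $M_j$ and the cocycle $c_{j+1}$ has values in
	$M_{j+1}$. Starting from any cocycle $c_0$ and iterating, we obtain a
	convergent series $b = \sum_j b_j$ with $\partial b = c_0$.
\end{proof}

\subsection{Ramification groups}
For $i \geq 0$ let $G_i$ be the kernel of the action of $G$ on
$\cO_L/\fP_L^{i+1}$ and put $g_i := |G_i|$. One calls $L/K$
\emph{tamely ramified} if $G_1=1$ and \emph{weakly ramified} if $G_2=1$.
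A subgroup $U$ of $G$ has ramification groups $U_i = U \cap G_i$.
The ramification index of $L/K$ equals $g_0$, and $G_1$ is the $p$-Sylow
subgroup of $G_0$ \cite[Chapter IV, \S\S 1--2]{Serre}. The extension $L/L^{G_i}$
is totally ramified of degree $g_i$, and hence
\begin{equation} \label{eqn:fixed}
	g_i \mid v_L(z) \quad \mbox{for every } z \in L^{\times}
	\mbox{ that is fixed by } G_i.
\end{equation}
Finally, the definition of the different and Hilbert's formula for its
valuation \cite[Chapter III, \S 3 and Chapter IV, \S 1, Proposition 4]{Serre}
say that for $m \in \Z$ we have
\begin{equation} \label{eqn:different}
	\Tr_{L/K}(\fP_L^m) \subseteq \cO_K \iff m \geq - \sum_{i \geq 0} (g_i-1).
\end{equation}

\subsection{The associated groups}
Let $\cF$ be a formal group over $\cO_K$. Its law is a power series
$F \in \cO_K \llbracket X,Y \rrbracket$ which is commutative, associative and
congruent to $X+Y$ modulo terms of degree at least $2$. As is well known,
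these axioms imply that a formal inverse exists and that $F(X,0)=X$ and
$F(0,Y)=Y$ (see \cite[Chapter IV, \S 2]{Silverman}). Thus
\begin{equation} \label{eqn:law}
	F(X,Y) \in X + Y + XY \cdot \cO_K \llbracket X,Y \rrbracket.
\end{equation}
For $n \geq 1$ we let $F_L^n$ be the set $\fP_L^n$ with the addition
$x +_{\cF} y := F(x,y)$, and we write $-_{\cF}$ for the corresponding
subtraction. This is a $G$-module, because $G$ acts continuously on $L$ and
fixes the coefficients of $F$.

\begin{lemma} \label{lem:linear}
	The following hold.
	\begin{enumerate}
		\item
		We have $v_L(x -_{\cF} y) = v_L(x-y)$ for all $x,y \in \fP_L$.
		In particular, $F_L^n = \varprojlim_m F_L^n/F_L^m$ for all $n \geq 1$.
		\item
		If $1 \leq r \leq m$, then
		$F_L^m/F_L^{m+r} \simeq \fP_L^m/\fP_L^{m+r}$ as $G$-modules.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Put $z := x -_{\cF} y$. By \eqref{eqn:law} the element $x-y = F(y,z)-y$ lies
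	in $z(1+y\cO_L)$ and so has the same valuation as $z$. Hence the cosets of
	$F_L^m$ are the ordinary cosets of $\fP_L^m$, and the rest of (i) follows
	from the completeness of $L$. If $x,y \in \fP_L^m$, then \eqref{eqn:law} gives
	$F(x,y) \equiv x+y \bmod \fP_L^{2m}$. For $r \leq m$, reduction is therefore a
	surjective $G$-homomorphism $F_L^m \rightarrow \fP_L^m/\fP_L^{m+r}$.
	Its kernel is $F_L^{m+r}$, which proves (ii).
\end{proof}

\subsection{Statement of the main result}
In characteristic $0$, the equivalence of (i) and (iii) below is
\cite[Theorem 3.14]{EN}, and the last assertion is contained in
\cite[Proposition 3.12]{EN}.

\begin{theorem} \label{thm:main}
	Let $G$ be the group of a finite Galois extension $L/K$ of local fields of
	any characteristic, and let $\cF$ be a formal group over $\cO_K$ with law $F$.
	For every integer $n>1$ the following are equivalent.
	\begin{enumerate}
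		\item The $G$-module $F_L^n$ is cohomologically trivial.
		\item The groups $H^1(G_1,F_L^n)$ and $H^1(G_2,F_L^n)$ vanish.
		\item The extension $L/K$ is weakly ramified and $n \equiv 1 \bmod g_1$.
	\end{enumerate}
	If $L/K$ is tamely ramified, then $F_L^1$ is cohomologically trivial as well.
\end{theorem}

\subsection{Weakly ramified extensions}
We first identify the quotients that will occur in our filtration.

\begin{lemma} \label{lem:free}
	Suppose that $G$ is a $p$-group and that $L/K$ is weakly ramified.
	If $m \equiv 1 \bmod g_1$, then
	$\fP_L^m/\fP_L^{m+g_1} \simeq \kappa[G]$ as $G$-modules.
\end{lemma}

\begin{proof}
	As $G$ is a $p$-group, the ramification index is $e := g_0 = g_1$. Hence
	$V := \fP_L^m/\fP_L^{m+e} = \fP_L^m/\fP_K\fP_L^m$ is a $\kappa[G]$-module
	of dimension $[L:K] = |G|$ over $\kappa$. After multiplication by a power of a
	uniformizer of $K$ we may assume that $m = 1-2e$.
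	The sum in \eqref{eqn:different} equals $2e-2$, so there is an
	$x \in \fP_L^{1-2e}$ with
	\[
		\Tr_{L/K}(x) \notin \cO_K = K \cap \fP_L^{1-e}.
	\]
	This means that $N_G := \sum_{\sigma \in G} \sigma$ does not annihilate the
	class $\overline{x}$ of $x$ in $V = \fP_L^{1-2e}/\fP_L^{1-e}$.
	On the other hand, a non-zero left ideal of $\kappa[G]$ has cardinality
	divisible by $p$. Counting orbits of the $p$-group $G$, we see that it contains
	a non-zero element of $\kappa[G]^G = \kappa N_G$, and hence contains $N_G$.
	The map $\kappa[G] \rightarrow V$, $a \mapsto a\overline{x}$ is therefore
	injective. It is bijective since both sides have the same dimension.
\end{proof}

\begin{prop} \label{prop:sufficient}
	Suppose that $L/K$ is weakly ramified. If $n \geq g_1$ and
	$n \equiv 1 \bmod g_1$, then $F_L^n$ is cohomologically trivial.
\end{prop}

\begin{proof}
	The hypotheses remain valid when $K$ is replaced by $L^U$ for a subgroup $U$
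	of $G$, because $U_2=1$ and $|U_1|$ divides $g_1$. So it suffices to show that
	$H^q(G,F_L^n)=0$ for all $q$ when $G$ is an $\ell$-group for some prime $\ell$.
	Put $M_j := F_L^{n+jg_1}$ for $j \geq 0$. As $m := n+jg_1$ is at least $g_1$,
	Lemma \ref{lem:linear} (ii) gives
	\[
		M_j/M_{j+1} \simeq \fP_L^m/\fP_L^{m+g_1}.
	\]
	This module has no Tate cohomology: if $\ell \neq p$, its order is prime to
	$|G|$, and if $\ell=p$, it is isomorphic to $\kappa[G]$ by Lemma \ref{lem:free}.
	By Lemma \ref{lem:linear} (i) we may now apply Lemma \ref{lem:limit}.
\end{proof}

\subsection{The converse}
Both conditions in \eqref{eqn:condition} come from the same divisibility.

\begin{prop} \label{prop:necessary}
	Let $1 \leq i < n$ be integers. If $H^1(G_i,F_L^n)=0$, then $g_i$ divides
	$n-i$.
\end{prop}

\begin{proof}
	Put $x := \pi^{n-i}$, which lies in $F_L^1$ since $i<n$. For $\sigma \in G_i$
	we have $\sigma(\pi)/\pi \in U_L^i$. Hence $\sigma(x)/x \in U_L^i$, that is,
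	$\sigma(x) \equiv x \bmod \fP_L^n$. By Lemma \ref{lem:linear} (i) the cocycle
	$\sigma \mapsto \sigma(x) -_{\cF} x$ on $G_i$ takes its values in $F_L^n$.
	By hypothesis there is a $y \in F_L^n$ such that
	\[
		\sigma(x) -_{\cF} x = \sigma(y) -_{\cF} y
		\quad \mbox{for all } \sigma \in G_i.
	\]
	Then $z := x -_{\cF} y$ is fixed by $G_i$, and $v_L(z) = v_L(x-y) = n-i$.
	We conclude by \eqref{eqn:fixed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
	Clearly (i) implies (ii). Assume (ii). Proposition \ref{prop:necessary} with
	$i=1$ shows that $g_1$ divides $n-1$, and hence so does $g_2$.
	But $g_2$ also divides $n-2$: this is trivial if $n=2$, and is
	Proposition \ref{prop:necessary} with $i=2$ otherwise. Thus $g_2=1$ and (iii)
	holds. If (iii) holds, then $n-1$ is a positive multiple of $g_1$, so
	Proposition \ref{prop:sufficient} gives (i). The last assertion is the case
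	$n=g_1=1$ of that proposition.
\end{proof}

\begin{remark}
	Theorem \ref{thm:main} also holds for a commutative formal group law of any
	dimension $d \geq 1$. The underlying set of $F_L^n$ is then $(\fP_L^n)^{\oplus d}$,
	and we let $v_L$ be the minimum of the valuations of the coordinates.
	Lemma \ref{lem:linear} follows as before from the inequality
	$v_L(F(x,y)-x-y) \geq v_L(x)+v_L(y)$, with $d$ copies of
	$\fP_L^m/\fP_L^{m+r}$ in (ii). In Proposition \ref{prop:necessary} one takes
	$x = (\pi^{n-i},0,\dots,0)$. No other change is needed.
\end{remark}

\section{Applications} \label{sec:apps}

\subsection{Principal units}
The multiplicative group gives back \cite[Theorem 2.6]{EN}.

\begin{corollary}
	For $n>1$, the $G$-module $U_L^n$ is cohomologically trivial precisely when
	\eqref{eqn:condition} holds. For $n=1$, it is cohomologically trivial precisely
	when $L/K$ is tamely ramified.
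\end{corollary}

\begin{proof}
	For $F = X+Y+XY$, the map $x \mapsto 1+x$ is a $G$-isomorphism
	$F_L^n \simeq U_L^n$. In view of Theorem \ref{thm:main}, it remains to show that
	$H^1(G_1,U_L^1)=0$ forces $G_1=1$. If this group vanishes, the cocycle
	$\sigma \mapsto \sigma(\pi)/\pi$ on $G_1$ has the form
	$\sigma \mapsto \sigma(u)/u$ with $u \in U_L^1$. Then $\pi/u$ is fixed by $G_1$
	and has valuation $1$, so $g_1=1$ by \eqref{eqn:fixed}.
\end{proof}

\subsection{Fractional ideals}
The additive group gives back the cohomological form of K\"ock's theorem
\cite[Theorem 1.1]{Koeck}.

\begin{corollary}
	For every $n \in \Z$, the $G$-module $\fP_L^n$ is cohomologically trivial
	precisely when \eqref{eqn:condition} holds.
\end{corollary}

\begin{proof}
	Multiplication by a uniformizer of $K$ is a $G$-isomorphism
	$\fP_L^n \simeq \fP_L^{n+g_0}$, and $g_1$ divides $g_0$. So we may assume that
	$n>1$ and apply Theorem \ref{thm:main} to $F=X+Y$.
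\end{proof}

\end{document}
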